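\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\NN}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\reg}{\Sigma^{**}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\demph}[1]{\textbf{#1}}

\title{Strong polynomial time\\beyond length-monotone oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
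Kawamura and Steinberg proved that polynomial time and strong polynomial time coincide on length-monotone oracles.
This paper determines what happens without that hypothesis.
On all of Baire space, a functional whose second-order running time has nesting depth $d$ is a composition of $d+2$ strongly polynomial-time functionals, and for every $d$ this number is optimal.
For the moderately polynomial-time functionals of Kapron and Steinberg the optimal number is $d+1$.
Thus both classes generate polynomial time through a strict infinite hierarchy.
Furthermore, among the domains defined by comparing lengths of answers, we characterize those on which every total polynomial-time functional can be computed by a single strongly polynomial-time machine.
They are the domains on which a longest answer can be found with a bounded number of hints.
\end{abstract}

\tableofcontents

\section{Introduction}

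The polynomial-time functionals go back to Mehlhorn \cite{Meh76}.
Kapron and Cook \cite{KC96} described them by oracle machines whose running times are second-order polynomials.
Such a running time refers to the size of the oracle, which is a maximum over exponentially many answers, and so a machine is in general unable to evaluate its own time bound.

Strong polynomial time, due to Kawamura and Steinberg \cite{KS17}, avoids this difficulty.
The time spent is bounded by an ordinary polynomial in the length of the longest string received so far, and this length may increase only a bounded number of times.
On all of Baire space the notion is strictly more restrictive than polynomial time.
The main theorem of \cite{KS17} says that the two agree on every set of length-monotone oracles, that is, within the framework of Kawamura and Cook \cite{KC12}.

The closest later work is by Kapron and Steinberg \cite{KS20}.
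They introduced the intermediate class of moderately polynomial-time functionals, where the length of the longest query may increase only a bounded number of times.
They proved that closing either class under $\lambda$-abstraction and application gives all polynomial-time functionals.
These ideas have since been used for iteration schemes \cite{KS19} and for typed programming languages \cite{HKMP25}.
The closure theorem says that every polynomial-time task can be split into strongly polynomial-time subtasks.
It does not say how many are needed, or on which domains one is enough.
This paper addresses these two questions.

\subsection*{The content of this paper}

The first part of the paper is about domains.
It introduces locators, which are machines that look for a longest answer and may be corrected a bounded number of times.
On a domain with a locator every total polynomial-time functional is strongly polynomial-time computable.
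For a large class of domains, including all that are defined by comparing lengths of answers, the converse holds too (Theorem~\ref{thm:domains}).
The main theorem of \cite{KS17} is the case of a locator that asks one query and is never corrected.

The second part makes no assumption on the oracle.
A running time of depth $d$ can always be traded for a composition of $d+2$ strongly, or $d+1$ moderately, polynomial-time functionals (Theorem~\ref{thm:upper}).
Neither number can be lowered for any $d$ (Theorem~\ref{thm:lower}).
That finitely many factors suffice is close to the closure theorem of \cite{KS20}.
The new points are the exact count and the lower bound, which shows that no fixed number of factors captures polynomial time.

Finally, it is stated in \cite{KS20} that each moderately polynomial-time functional is a composition of two strongly polynomial-time ones.
Section~\ref{sec:moderate} gives a counterexample and proves that the correct number is three.
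The closure theorem is not affected, as Theorem~\ref{thm:upper} supplies the inclusion for which that factorization was used.

Several ideas are borrowed.
Lemma~\ref{lem:majorant} is a variant of the polynomial majorants of \cite{KS17}.
Replacing values of the size function by a few witnessing queries goes back to \cite{KC96}, see also \cite{IS04}.
So does, as far as we recall, the idea of searching exhaustively once exponential time is available.
Interrupting a simulation and letting another machine restart it is the exception mechanism of \cite{KS20}.
Locators are modelled on the student--teacher computations of Kraj\'{\i}\v{c}ek, Pudl\'ak and Sgall \cite{KPS90}.

\subsection*{Conventions}

Let $\Sigma=\{\zero,\one\}$, let $\varepsilon$ be the empty string, and let $\B$ be the set of all functions $\Sigma^*\to\Sigma^*$.
A functional is a map from a subset of $\B$ to $\B$.
The size of $\varphi\in\B$ is given by $|\varphi|(n):=\max\{|\varphi(c)| : |c|\le n\}$.
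The set $\reg$ of length-monotone functions consists of those $\varphi$ for which $|c|\le|c'|$ implies $|\varphi(c)|\le|\varphi(c')|$.
Tuples of strings are encoded in a fixed polynomial-time way.
Polynomials have coefficients in $\NN$.

Oracle machines are deterministic and, as in \cite{KS20}, have separate query and answer tapes.
A query costs one step, after which the answer is on the answer tape with the head at its beginning.
Hence within $t$ steps a machine writes no query or output longer than $t$, and it inspects at most the first $t$ symbols of any answer.

\section{Running times and revisions}

A second-order polynomial $P(l,n)$ is a term built from natural numbers and the variable $n$ by addition, multiplication and application of the function variable $l$.
Its \demph{depth} is the largest number of nested applications of $l$.
A machine has running time $P$ on $A\subseteq\B$ if it halts within $P(|\varphi|,|a|)$ steps for all oracles $\varphi\in A$ and all inputs $a$.
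The functionals $A\to\B$ computed by such machines form the class $\PT(A)$.
We write $\PT:=\PT(\B)$, and $\PT|_A$ for the set of restrictions of elements of $\PT$ to $A$.
The class $\PT_d$ consists of the elements of $\PT$ for which $P$ can be chosen of depth at most $d$.

\subsection{Strong and moderate polynomial time}

\begin{definition}[\cite{KS17,KS20}]
For a run of an oracle machine let $o(k)$ be the largest length among the input and the answers received in the first $k$ steps.
A \demph{length revision} is a step at which $o$ increases.
A \demph{lookahead revision} is a query that is longer than all earlier queries.
A polynomial $p$ is a \demph{step-count} if a $k$-th step is only ever taken when $k\le p(o(k-1))$.

A functional $A\to\B$ is \demph{strongly polynomial-time computable} if it is computed by a machine that, on oracles from $A$, has a polynomial step-count and a bounded number of length revisions.
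These functionals form $\SP(A)$, and $\SP:=\SP(\B)$.
Bounding the lookahead revisions instead gives the class $\MP$ of total \demph{moderately polynomial-time computable} functionals.
\end{definition}

In \cite{KS17} the condition reads $k\le p(o(k))$, which changes $p$ by at most one.
We always choose step-counts with $p(x)>x$.
The following facts are used without proof.

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item[(a)] $\SP\subseteq\MP\subseteq\PT$, and $\PT$ is closed under composition \cite{KS17,KS20}.
\item[(b)] For every $A\subseteq\B$, each element of $\SP(A)$ is the restriction of an element of $\SP$ \cite{KS17}.
\end{enumerate}
\end{proposition}

In particular $\SP(A)\subseteq\PT|_A\subseteq\PT(A)$.
For a class $\mathrm C$ of total functionals, $\mathrm C^k$ denotes the class of compositions of $k$ elements of $\mathrm C$, and $\mathrm C^0$ contains only the identity.
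The identity is in $\SP$, so $\SP^k$ and $\MP^k$ grow with $k$.

\subsection{Guessing the size of the oracle}

A running time of depth $d$ can be bounded from $d$ values of the size function.
Our machines guess these values.
Given a polynomial $p$, a number $n$ and guesses $\lambda_1,\lambda_2,\ldots\in\NN$, put
\begin{equation}\label{eq:m}
m_0:=p(n)\quad\text{and}\quad m_j:=p(m_{j-1}+\lambda_j).
\end{equation}

\begin{lemma}\label{lem:majorant}
For each $P$ of depth at most $d$ there is a polynomial $p$ with $p(x)>x$ and the following property.
If $l$ is non-decreasing and $l(m_{j-1})\le\lambda_j$ for $1\le j\le d$, then $P(l,n)\le m_d$.
\end{lemma}

\begin{proof}
Consider the finitely many terms $U$ that are equal to $P$ or occur in $P$ as an argument of $l$.
Each is a polynomial $t_U$ in $n$ and in terms $l(U')$, where $U'$ has smaller depth than $U$.
Let $p(x):=x+1+\sum_U t_U(x,\ldots,x)$.
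By induction on $j\le d$, each $U$ of depth at most $j$ has value at most $m_j$.
This is clear for $j=0$.
For $j>0$ we have $n\le m_{j-1}$ and $l(U')\le l(m_{j-1})\le\lambda_j$, so all arguments of $t_U$ are at most $m_{j-1}+\lambda_j$.
\end{proof}

If the running time is valid on all oracles, then a guess that grants too little time is refuted by the run itself.

\begin{lemma}\label{lem:refute}
Let $M$ have running time $P$ on $\B$, and let $d$ and $p$ be as in Lemma~\ref{lem:majorant}.
Let $\varphi$, $a$ and $\lambda_1,\ldots,\lambda_d$ be arbitrary and put $n:=|a|$.
If $M$ with oracle $\varphi$ and input $a$ does not halt within $m_d$ steps, then during these steps it asks a query $c$ with
\[ |c|\le m_{j-1}\quad\text{and}\quad|\varphi(c)|>\lambda_j\qquad\text{for some }1\le j\le d. \]
\end{lemma}

\begin{proof}
Let $\psi$ agree with $\varphi$ on the queries of the first $m_d$ steps and be $\varepsilon$ elsewhere.
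If there is no such $c$, then $|\psi|(m_{j-1})\le\lambda_j$ for all $j$.
So $M$ halts within $P(|\psi|,n)\le m_d$ steps on $\psi$.
The runs on $\varphi$ and $\psi$ agree for that many steps.
\end{proof}

\section{Domains on which one machine suffices}

On a length-monotone oracle, the query $\zero^n$ yields an answer as long as any that a query of length at most $n$ can yield.
After seeing it, a machine can ask all such queries without a length revision.
It turns out that the machine need not find this answer on its own.
It may be shown longer answers, provided that this happens only a bounded number of times.

\subsection{Locators}

Call an answer a \demph{record} of a run if it is longer than all earlier answers of the run.
Unlike a length revision, a record may be shorter than the input.

\begin{definition}
Let $L$ be a machine that, on oracles from $A$, has a polynomial step-count and a bounded number of records.
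For $\varphi\in A$ let $\mu_\varphi(n;c_1,\ldots,c_k)$ be the length of the longest answer that $L$ receives on input $\langle\zero^n,c_1,\ldots,c_k\rangle$, or $0$ if there is none.
A list $c_1,\ldots,c_k$ is an \demph{escape} for $(\varphi,n)$ if
\[ |c_i|\le n\quad\text{and}\quad|\varphi(c_i)|>\mu_\varphi(n;c_1,\ldots,c_{i-1})\qquad\text{for }1\le i\le k. \]
The machine $L$ is an \demph{$r$-locator} for $A$ if for all $\varphi\in A$ and all $n$ each escape has at most $r$ terms.
A \demph{locator} is an $r$-locator for some $r$.
\end{definition}

To prove that locators are necessary we need room to write hints into the answers.

\begin{definition}
A set $A\subseteq\B$ is \demph{closed under tagging} if for all $\varphi\in A$, $m\in\NN$ and $\tau\colon\Sigma^*\to\Sigma^m$ the function $c\mapsto\tau(c)\varphi(c)$ belongs to $A$.
\end{definition}

This holds whenever membership of $\varphi$ in $A$ depends only on the relation $\{(c,c') : |\varphi(c)|\le|\varphi(c')|\}$, as it does for $\reg$ and for $\B$.

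The hints are read by the following functional $D$.
For $|c|\le m$ let $\code_m(c):=c\one\zero^{m-|c|}$.
To compute $D(\varphi)(a)$, put $m:=|a|$ and $c:=\varepsilon$, and repeat $m$ times: if $\varphi(c)$ begins with $\code_m(c')$ for some $c'$, replace $c$ by $c'$.
The value is the final $c$.
Only $m+1$ symbols of each answer are read, so $D\in\PT_0$.

\subsection{Comparison to polynomial time}

\begin{theorem}[locators and $\SP(A)=\PT|_A$]\label{thm:domains}
Let $A\subseteq\B$.
\begin{enumerate}
\item[(a)] If $A$ has a locator, then $\SP(A)=\PT|_A$.
\item[(b)] If $A$ has a $0$-locator, then $\SP(A)=\PT(A)$.
\item[(c)] If $A$ is closed under tagging, then the following are equivalent: $A$ has a locator; $\SP(A)=\PT|_A$; $D|_A\in\SP(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}[That a locator is sufficient]
Let $L$ be an $r$-locator for $A$.
Let $M$ have a running time of depth $d$ on $\B$, with $p$ from Lemma~\ref{lem:majorant}.
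We describe a machine $K$ and analyze it for $\varphi\in A$.

On input $a$ it keeps lists $\Gamma_1,\ldots,\Gamma_{d+1}$, initially empty, and works in rounds.
In a round it first runs $L$ to find, for $j=1,\ldots,d+1$ in turn,
\[ \lambda_j:=\mu_\varphi(m_{j-1};\Gamma_j), \]
where the $m_j$ are given by \eqref{eq:m} with $n=|a|$.
Then it simulates $M$ on $a$.
If $M$ asks a query $c$ with $|c|\le m_{j-1}$ and $|\varphi(c)|>\lambda_j$ for some $j\le d+1$, then $K$ interrupts the simulation, appends $c$ to $\Gamma_j$, empties the lists of larger index, and starts a new round.
If $M$ halts without an interruption, $K$ returns its output.
By Lemma~\ref{lem:refute} one of these happens within $m_d$ steps of $M$.

The number $m_{j-1}$ does not change as long as $\Gamma_1,\ldots,\Gamma_{j-1}$ do not.
Hence $\Gamma_j$ is always an escape for $(\varphi,m_{j-1})$ and has at most $r$ terms.
Each interruption increases the vector of the lengths of the lists lexicographically.
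So there are at most $(r+1)^{d+1}$ rounds, and $K$ returns the output of $M$.

A length revision of $K$ during a run of $L$ is a record of that run.
All queries in a simulation of $M$ have length at most $m_d$.
Therefore every answer in it, except one that interrupts it, has length at most $\lambda_{d+1}$ and is not a length revision.
Thus $K$ has a bounded number of length revisions.

At any time, all $\lambda_j$ found so far are at most the current value $o$ of the run of $K$.
So the $m_j$, the inputs given to $L$, and the time spent in each of the boundedly many runs of $L$ and $M$ are bounded by a fixed polynomial in $o$.
Hence $K$ has a polynomial step-count.
This proves (a).

For (b), let $M$ have running time $P$ on $A$ only, and let $r=0$.
There is no escape with one term, so $\lambda_j\ge|\varphi|(m_{j-1})$ for all $j$ in the first round.
No interruption occurs, and by Lemma~\ref{lem:majorant} the machine $M$ halts within $m_d$ steps.
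The rest of the argument is unchanged.
\end{proof}

For (c) it remains to extract a locator from a machine for $D$.

\begin{proof}[That a locator is necessary]
Let $A$ be closed under tagging.
Let $K$ compute $D$ on $A$ with a polynomial step-count and at most $N$ length revisions.
On input $\langle\zero^n,c_1,\ldots,c_k\rangle$ the machine $L$ puts $m:=n+N+1$ and $c_0:=\varepsilon$.
It halts at once unless $c_0,\ldots,c_k$ are distinct and of length at most $n$.
Otherwise let
\[ \tau(c_{i-1}):=\code_m(c_i)\ \text{ for }1\le i\le k,\qquad\tau(c):=\zero^{m+1}\ \text{ for all other }c. \]
Then $L$ simulates $K$ on input $\zero^m$ with the oracle $\psi(c):=\tau(c)\varphi(c)$.
It stops when $K$ halts or has received the answer to $c_k$ for the first time.

For $\varphi\in A$ we have $\psi\in A$, so $L$ has a polynomial step-count.
Each answer of $\psi$ is longer than that of $\varphi$ by exactly $m+1$, and in particular longer than the input of $K$.
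The records of $L$ are therefore the length revisions of the simulated run, and there are at most $N$ of them.

Suppose that $c_1,\ldots,c_N$ is an escape for $(\varphi,n)$.
Let $\rho_i$ be the run of $L$ on $\langle\zero^n,c_1,\ldots,c_i\rangle$ and let $\psi_i$ be the oracle it simulates.

First, if $c_0,\ldots,c_i$ are distinct, then $\rho_i$ asks $c_i$.
Indeed, $D(\psi_i)(\zero^m)=c_i$.
Change the tag of $c_i$ to $\code_m(c')$, where $|c'|\le m$ and $c'\notin\{c_0,\ldots,c_i\}$.
The new oracle is in $A$, and since $i+1\le m$ the value of $D$ becomes $c'$.
So $K$ has to ask $c_i$.

Now we show by induction on $i\le N$ that $c_0,\ldots,c_i$ are distinct, that $\rho_i$ asks all of them, and that $\rho_i$ has at least $i+1$ records.
For $i=0$ this follows from the previous paragraph.
Assume it for some $i<N$.
The answer $\varphi(c_{i+1})$ is longer than all answers in $\rho_i$.
So $c_{i+1}$ is not asked in $\rho_i$ and differs from $c_0,\ldots,c_i$.
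The oracles $\psi_i$ and $\psi_{i+1}$ differ only at $c_i$, and $\rho_i$ ends with the first query to $c_i$.
Hence $\rho_{i+1}$ begins with the queries of $\rho_i$.
Later it asks $c_{i+1}$, and so it has at least one more record.

Thus $\rho_N$ has $N+1$ records, a contradiction.
Every escape has fewer than $N$ terms, and $L$ is a locator.
\end{proof}

In particular, a set $A$ that is closed under tagging satisfies $\SP(A)=\PT(A)$ if and only if it has a locator and $\PT(A)=\PT|_A$.

\begin{example}[no hints]
Asking $\zero^n$ is a $0$-locator for each $A\subseteq\reg$, so part (b) contains the main theorem of \cite{KS17}.
Asking $\zero^{n+1}$ is a $0$-locator for the larger set of all $\varphi$ such that $|c|<|c'|$ implies $|\varphi(c)|\le|\varphi(c')|$.
\end{example}

\begin{example}[no locator]\label{ex:prefix}
Let $A$ consist of the $\varphi$ such that $|\varphi(c)|\le|\varphi(c')|$ whenever $c$ is a prefix of $c'$.
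Suppose that $L$ is an $r$-locator for $A$.
Take $n$ large and let $\varphi_0$ be constantly $\varepsilon$.
For $i=1,\ldots,r+1$, run $L$ with oracle $\varphi_{i-1}$ on $\langle\zero^n,c_1,\ldots,c_{i-1}\rangle$.
Choose a new $c_i\in\Sigma^n$ that is not a prefix of any query in this run or the earlier ones.
This is possible because the runs take time polynomial in $n$.
Let $\varphi_i$ be $\zero^i$ on all strings beginning with $c_i$ and equal to $\varphi_{i-1}$ elsewhere.
All $\varphi_i$ are in $A$, and $c_1,\ldots,c_{r+1}$ is an escape for $(\varphi_{r+1},n)$.
So $A$ has no locator, and $\SP(A)\ne\PT|_A$.
\end{example}

\begin{example}[one hint]
Let $A\supseteq\reg$ consist of the $\varphi$ that are length-monotone on the strings beginning with some $u$, which may depend on $\varphi$, and whose answers on all other strings have the least length that occurs among the values of $\varphi$.
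Let $L$ ask $\varepsilon$ if its list is empty, and $c_1\zero^{n-|c_1|}$ otherwise.
If $|\varphi(c_1)|>|\varphi(\varepsilon)|$, then $c_1$ begins with $u$, and the second query has an answer of length $|\varphi|(n)$.
So $L$ is a $1$-locator and $\SP(A)=\PT|_A$.
The argument of Example~\ref{ex:prefix} with $r=0$ shows that $A$ has no $0$-locator.
\end{example}

\section{Compositions on all of Baire space}

Baire space has no locator, so one machine is not enough there.
In a composition, however, an inner machine can hide long answers from an outer one, and each call to it starts with a fresh supply of revisions.
This section measures exactly how far that goes.

\subsection{Factorization}

The plan is to use one factor to shorten answers, one to simulate the given machine, and one for each of the guesses $\lambda_1,\ldots,\lambda_d$.
A factor in charge of a guess stores a short query that witnesses it and never sees the long answer.
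The difficulty is that it then has no time to correct the guess very often.
We therefore make each correction double the guess.
After few corrections the guess is so large that the simulating factor can afford to find the true value by exhaustive search.

\begin{theorem}[$\PT_d\subseteq\SP^{d+2}\cap\MP^{d+1}$]\label{thm:upper}
Every total functional with a running time of depth $d$ is a composition of $d+2$ strongly polynomial-time functionals.
It is also a composition of $d+1$ moderately polynomial-time functionals.
\end{theorem}

\begin{proof}[That $\PT_d\subseteq\SP^{d+2}$]
Let $M$ compute $F$ with a running time of depth $d$, take $p$ from Lemma~\ref{lem:majorant}, and let $\varphi$ be the oracle.
A \demph{position} of rank $i\le d$ is a tuple of strings $\sigma=(a,c_1,\ldots,c_i)$.
It determines the guesses $\lambda_j:=2|\varphi(c_j)|$ and, by \eqref{eq:m} with $n=|a|$, the numbers $m_0,\ldots,m_i$.
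A \demph{reply} to $\sigma$ is either the \demph{result} $\zero F(\varphi)(a)$ or an \demph{objection} $\one^j\zero c$, where $1\le j\le i$ and
\begin{enumerate}
\item[(O1)] $|c|\le m_{j-1}$ and $|\varphi(c)|>2|\varphi(c_j)|$;
\item[(O2)] if $|\varphi(c_j)|\ge2^{m_{j-1}}$, then $|\varphi(c)|=|\varphi|(m_{j-1})$.
\end{enumerate}
These conditions involve only $a,c_1,\ldots,c_j$.

\emph{The innermost factor.}
Let $I(\varphi)$ answer three kinds of requests, encoded as tuples, and be $\varepsilon$ on all other strings.
\begin{itemize}
\item $\mathsf{size}(\sigma)$, for $\sigma$ of rank $i\le d$, is answered by $\zero^{m_i+d+1}$.
\item $\mathsf{prefix}(c,\zero^m)$ is answered by the first $m$ symbols of $\varphi(c)$, or all of them if there are fewer.
\item $\mathsf{compare}(c,c')$ is answered by a bit that tells whether $|\varphi(c)|<|\varphi(c')|$.
\end{itemize}
This takes at most $\max\{d,2\}$ queries and has a polynomial step-count, so $I\in\SP$.

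We define machines $S_d,\ldots,S_0$.
Put $\varphi_{d+1}:=I(\varphi)$ and let $\varphi_i$ be the function that $S_i$ computes with oracle $\varphi_{i+1}$.
Each $S_i$ passes $\mathsf{size}$ requests on to its oracle and returns the answer.
On a request $\mathsf{solve}(\sigma)$ with $\sigma$ of rank $i$ it returns a reply to $\sigma$, as described below.
On other inputs it returns $\varepsilon$.
By Proposition~\ref{prop:known}(b) it suffices to bound the steps and length revisions of $S_i$ on oracles of the form $\varphi_{i+1}$.

\emph{The machine $S_d$.}
It first asks $\mathsf{size}(\sigma)$ and learns $m_d$.
Since $\lambda_j<m_d$, the requests $\mathsf{prefix}(c_j,\zero^{m_d})$ then give it all $\lambda_j$ and hence all $m_j$.
It simulates $m_d$ steps of $M$ on $a$, answering each query $c$ by $\mathsf{prefix}(c,\zero^{m_d})$.
In so few steps $M$ cannot notice the truncation.
If $M$ halts, $S_d$ returns the result.

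Otherwise, by Lemma~\ref{lem:refute}, some query $c$ satisfies (O1) for some $j$.
This is visible from the truncated answer because $\lambda_j<m_d$.
If $|\varphi(c_j)|\ge2^{m_{j-1}}$, there are fewer than $2^{m_{j-1}+1}\le\lambda_j<m_d$ strings of length at most $m_{j-1}$.
In that case $S_d$ goes through all of them with $\mathsf{compare}$ requests and replaces $c$ by one with a longest answer, which preserves (O1).
It returns $\one^j\zero c$.

The time is polynomial in $|\sigma|+m_d$, and no answer is longer than the first one.
So $S_d$ has a polynomial step-count and at most one length revision.

\emph{The machine $S_i$ for $i<d$.}
It first asks $\mathsf{size}(\sigma)$; write $m:=m_i$.
Starting with $c:=\varepsilon$, it asks $\mathsf{solve}(\sigma,c)$.
If the reply has the form $\one^{i+1}\zero c'$, it replaces $c$ by $c'$ and repeats.
Any other reply is also a reply to $\sigma$ and is returned.

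By (O1) we have $|\varphi(c)|\ge2^t-1$ after $t$ replacements.
After $m+1$ replacements this is at least $2^m$.
By (O2) one further replacement leads to $|\varphi(c)|=|\varphi|(m)$, and then (O1) excludes another.
So there are at most $m+3$ $\mathsf{solve}$ requests.
Objections have length at most $m+d+1$, so only the first answer and the result can be length revisions.
The time is polynomial in $|\sigma|+m$, apart from the copying of the result after it has been received.
Hence $S_i$ has a polynomial step-count.

A reply to a position of rank $0$ is always the result.
Modify $S_0$ so that it treats its input $a$ as $\mathsf{solve}(a)$ and drops the leading $\zero$ of the reply.
Then $F=S_0\circ\cdots\circ S_d\circ I$, and there are $d+2$ factors.
\end{proof}

\begin{proof}[That $\PT_d\subseteq\MP^{d+1}$]
Merge $I$ and $S_d$ into one machine with direct access to $\varphi$.
A $\mathsf{size}$ request takes at most $d$ queries.
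On $\mathsf{solve}(\sigma)$ the machine asks $c_1,\ldots,c_d$, computes $m_d$, and asks $\zero^{m_d}$, ignoring the answer.
All queries of the simulation and of the exhaustive search have length at most $m_d$.
So there are at most $d+1$ lookahead revisions.
The time spent at any moment is polynomial in $|\sigma|$ and the longest answer so far.
The other $d$ factors are in $\SP\subseteq\MP$.
\end{proof}

\subsection{The number of factors is optimal}

Let us first see why a lower bound needs some care.
Long answers alone do not defeat a composition, since an outer machine can remember where they are and pass their addresses to an inner one.
We therefore use addresses that are too long for the outer machine to write down.
To hold them it must itself make a revision, and nesting this situation exhausts one factor after the other.

Let $\cut_m(y)$ consist of the first $m$ symbols of $y\zero^m$.
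For an oracle $\varphi$ and a number $R$ define maps on strings by
\[ C_0(x):=x\quad\text{and}\quad C_{h+1}(x):=(\cut_{|x|}\circ\,C_h\circ\varphi)^R(x), \]
where the exponent denotes iteration.
Put
\[ H_d(\varphi)(a):=C_{d+1}(\zero^{2|a|}),\quad\text{where $R$ is the number of ones in $a$}. \]
Evaluating $C_1(x)$ takes time polynomial in $|x|+R$, because only $|x|$ symbols of each answer are read.
Evaluating $C_{h+1}(x)$ takes $R$ evaluations of $C_h$ on strings of length at most $|\varphi|(|x|)$, which adds one to the depth.
Hence $H_d\in\PT_d$.

\begin{theorem}[$\PT_d\not\subseteq\MP^d\circ\SP$]\label{thm:lower}
For no $d\ge0$ is $H_d$ of the form $F_{d+1}\circ\cdots\circ F_1$ with $F_1\in\SP$ and $F_2,\ldots,F_{d+1}\in\MP$.
In particular $H_d\notin\SP^{d+1}$ and $H_d\notin\MP^d$.
\end{theorem}

The second sentence follows from the first because $\SP\subseteq\MP$ and the identity is in $\SP$.
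For the rest of this subsection assume that such a factorization exists.
Let $M_j$ compute $F_j$.
Choose a common step-count $p$ and a number $r$ that bounds the length revisions of $M_1$ and the lookahead revisions of the other machines.

A \demph{$1$-run} is a run of $M_1$ with oracle $\varphi$.
For $j>1$, a \demph{$j$-run} is a run of $M_j$ in which each query $b$ is answered by carrying out the $(j-1)$-run on $b$.
Its steps are those of all machines involved.
We say that it \demph{asks} $z$ if one of the $1$-runs in it poses the query $z$ to $\varphi$.

\begin{lemma}\label{lem:q}
There is a polynomial $q$ with $q(m)>m$ such that the following holds for all $j\le d+1$ and all $\varphi$.
As long as the input of a $j$-run and the answers it has obtained from $\varphi$ have length at most $m$, it has taken at most $q(m)$ steps.
\end{lemma}

\begin{proof}
Replacing the answers not yet obtained by $\varepsilon$, we may assume that all values of $\varphi$ have length at most $m$.
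For $j=1$ the polynomial $q_1:=p$ works.
Given $q_{j-1}$, put $u_0:=m$ and $u_{i+1}:=q_{j-1}(p(u_i))$.
Before its $(i+1)$-st lookahead revision, $M_j$ receives no string longer than $u_i$.
Indeed, if this holds for $i$, then that revision and all queries before the next one have length at most $p(u_i)$, and their answers have length at most $u_{i+1}$.
So $M_j$ takes at most $p(u_r)$ steps, and $q_j(m):=p(u_r)\,(1+q_{j-1}(p(u_r)))$ works.
Take $q:=q_{d+1}$.
\end{proof}

We now construct an oracle.
Put $R:=r+2$, $T_0:=0$, $T_{h+1}:=R(1+T_h)$ and $T:=T_{d+1}$.
Divide the indices $1,\ldots,T$ into nested \demph{blocks} as follows.
The interval $(0,T]$ is the block of height $d+1$.
A block $(s,s+T_{h+1}]$ of height $h+1$ \demph{owns} the indices
\[ s_i:=s+1+(i-1)(1+T_h),\qquad 1\le i\le R, \]
and each $s_i$ is followed by the block $(s_i,s_i+T_h]$ of height $h$.
Blocks of height $0$ are empty, and each index is owned by exactly one block.

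For $n\ge R$ put
\[ a:=\one^R\zero^{n-R},\qquad\Lambda_0:=2n,\qquad\Lambda_{t+1}:=2q(\Lambda_t). \]
Since $T$ does not depend on $n$, the number $\Lambda_T$ is a polynomial in $n$.
If $t$ is owned by a block $(s,e]$, put $\ell_t:=\Lambda_s$.
Then $2n\le\ell_t\le\Lambda_{t-1}$, and $\ell_t\ge\Lambda_s$ holds for every block $(s,e]$ that contains $t$.

Let $w_0:=\zero^{2n}$.
Given strings $w_t\in\Sigma^{\Lambda_t}$ for $1\le t\le T$, let $z_t$ be the prefix of $w_{t-1}$ of length $\ell_t$.
Define $\varphi(z):=w_t$ for the least $t$ with $z=z_t$, and $\varphi(z):=\varepsilon$ if there is no such $t$.

\begin{lemma}\label{lem:random}
For large $n$ the $w_t$ can be chosen so that $z_1,\ldots,z_T$ are distinct and the following holds for all $j\le d+1$ and $2\le t\le T$.
A $j$-run on an input of length at most $\ell_t/2$ asks $z_t$ only after it has asked $z_{t-1}$.
\end{lemma}

\begin{proof}
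Choose the $w_t$ uniformly and independently.
The $z_t$ are then independent, and $z_t$ is uniform on $\Sigma^{\ell_t}$ for $t\ge2$.
Two of them coincide with probability at most $T^22^{-2n}$.

Fix $j$, $t$ and an input $b$ with $|b|\le\ell_t/2$.
Define $\varphi'$ like $\varphi$, but leaving out the indices $t-1$ and $t$.
Then $\varphi'$ does not depend on $w_{t-1}$, so it is independent of $z_t$.
It agrees with $\varphi$ outside $\{z_{t-1},z_t\}$.
Hence, if the $j$-run on $b$ with oracle $\varphi$ asks $z_t$ without having asked $z_{t-1}$, then the $j$-run on $b$ with oracle $\varphi'$ asks $z_t$.
By Lemma~\ref{lem:q} the latter run asks at most $q(\Lambda_T)$ strings, so this has probability at most $q(\Lambda_T)2^{-\ell_t}$.

There are fewer than $2^{\ell_t/2+1}$ inputs $b$.
The total probability of failure is thus at most
\[ T^22^{-2n}+2(d+1)\,T\,q(\Lambda_T)\,2^{-n}, \]
which is less than $1$ for large $n$.
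\end{proof}

Fix such an oracle $\varphi$.
Say that a run \demph{arrives at $t$} if it asks $z_t$ and has asked none of $z_{t+1},\ldots,z_T$ before the first time it does so.
Up to that time, all answers of $\varphi$ have length at most $\Lambda_{t-1}$.
Say that a run \demph{crosses} a non-empty block $(s,e]$ if its input has length at most $\Lambda_s/2$ and it arrives at $e$.

\begin{lemma}\label{lem:cross}
For $1\le j\le d+1$, no $j$-run crosses a block of height $j$.
\end{lemma}

\begin{proof}
First note that a run that crosses $(s,e]$ arrives at every $t\in(s,e]$.
Indeed, suppose that it arrives at $t$, where $s+1<t\le e$.
Its input has length at most $\Lambda_s/2\le\ell_t/2$.
By Lemma~\ref{lem:random} it asks $z_{t-1}$ before $z_t$, and so it arrives at $t-1$.

We use induction on $j$.
If a $1$-run crosses a block $(s,s+R]$, then the first receipt of each of $w_{s+1},\ldots,w_{s+R}$ is a length revision of $M_1$.
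This contradicts $R>r$.

Let $j>1$ and suppose that a $j$-run crosses a block $(s,e]$ of height $j$.
Let $(s_i,e_i]$ for $1\le i\le R$ be the blocks of height $j-1$ in it, so that $s_{i+1}=e_i+1$.
The $j$-run arrives at $e_i$.
It first asks $z_{e_i}$ during a $(j-1)$-run that $M_j$ has started with some query $b_i$.
This $(j-1)$-run also arrives at $e_i$.
By the induction hypothesis it does not cross $(s_i,e_i]$, and therefore
\[ |b_i|>\Lambda_{s_i}/2. \]
On the other hand, when $M_j$ poses $b_i$, the input of the $j$-run and all answers obtained from $\varphi$ so far have length at most $\Lambda_{e_i}$.
By Lemma~\ref{lem:q}, for $i<R$ the query $b_i$ and all earlier queries of $M_j$ have length at most
\[ q(\Lambda_{e_i})=\Lambda_{s_{i+1}}/2<|b_{i+1}|. \]
So $b_{i+1}$ is posed after $b_i$, and $M_j$ makes a lookahead revision after $b_i$ and no later than $b_{i+1}$.
This gives $R-1>r$ lookahead revisions, a contradiction.
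\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $(s,e]$ be a block of height $h$.
We claim that the evaluation of $C_h(w_s)$ queries $z_{s+1},\ldots,z_e$ in this order and returns the prefix of $w_e$ of length $\Lambda_s$.
This is trivial for $h=0$.
For $h>0$, the $i$-th iteration starts from the prefix of $w_{s_i-1}$ of length $\Lambda_s$, which is $z_{s_i}$.
The oracle turns it into $w_{s_i}$.
By induction, $C_{h-1}$ followed by $\cut_{\Lambda_s}$ turns this into the prefix of $w_{s_i+T_{h-1}}$ of length $\Lambda_s$.
The claim follows.

In particular $H_d(\varphi)(a)$ is the prefix of $w_T$ of length $2n$.
Since the $z_t$ are distinct, flipping the first bit of $\varphi(z_T)$ flips the first bit of this value.
So the $(d+1)$-run on $a$ has to ask $z_T$.
As $|a|=\Lambda_0/2$, it crosses the block $(0,T]$ of height $d+1$.
This contradicts Lemma~\ref{lem:cross}.
\end{proof}

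Theorems~\ref{thm:upper} and~\ref{thm:lower} give $H_{k-1}\in\SP^{k+1}\setminus\SP^k$ and $H_k\in\MP^{k+1}\setminus\MP^k$.
Together with Proposition~\ref{prop:known}(a) this proves the following.

\begin{corollary}[strict hierarchies]
The inclusions
\[ \SP\subsetneq\SP^2\subsetneq\SP^3\subsetneq\cdots\quad\text{and}\quad\MP\subsetneq\MP^2\subsetneq\MP^3\subsetneq\cdots \]
are all strict, and both chains have union $\PT$.
The least $k$ with $\PT_d\subseteq\SP^k$ is $d+2$, and the least $k$ with $\PT_d\subseteq\MP^k$ is $d+1$.
\end{corollary}

\subsection{Moderate polynomial time needs three factors}\label{sec:moderate}

A moderately polynomial-time machine may have a running time of any depth, and yet a fixed number of strongly polynomial-time factors suffices for it.
The number given in \cite{KS20} is two.
The obstacle to this is that the outer of two factors may not have the time to restart the inner one often enough.

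\begin{proposition}[$\MP\subseteq\SP^3$ and $\MP\not\subseteq\SP^2$]
Each moderately polynomial-time functional is a composition of three strongly polynomial-time functionals, and in general not of two.
\end{proposition}

\begin{proof}[That $\MP\subseteq\SP^3$]
Let $M$ have step-count $p$ and at most $r$ lookahead revisions.
We adapt the proof of Theorem~\ref{thm:upper}.
A position is now a triple $\sigma=(a,\zero^m,c)$.
Put $\lambda:=2|\varphi(c)|$ and $t:=p(|a|+m+\lambda)+1$.
The innermost factor is $I$, except that it answers $\mathsf{size}(\sigma)$ by $\zero^t$.

The middle factor learns $t$ and $\lambda$ as $S_d$ did.
It simulates $M$ on $a$, with answers truncated to $t$ symbols, until the first of the following events.
\begin{itemize}
\item $M$ halts. The factor returns $\zero$ followed by the output.
\item $M$ is about to pose a query of length $m'>m$. The factor returns $\one\one\zero^{m'}$.
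\item A query $c'$ with $|c'|\le m$ has an answer longer than $\lambda$. The factor returns the objection $\one\zero c'$. If $|\varphi(c)|\ge2^m$, it first replaces $c'$ by a string of length at most $m$ with a longest answer.
\end{itemize}
Since $p$ is a step-count, one of these happens within $t$ steps.
As before, this factor has a polynomial step-count and at most one length revision.

The outer factor starts with $m=0$ and $c=\varepsilon$.
It calls the middle one on $(a,\zero^m,c)$ and replaces $m$ by $m'$ or $c$ by $c'$, until it obtains the output of $M$.
The values $m'$ are the lengths of different lookahead revisions of $M$, so $m$ changes at most $r$ times.
While $m$ is fixed there are at most $m+2$ objections, by the count made for $S_i$, and each has length at most $m+2$.
So the outer factor has at most $r+2$ length revisions.
Its step-count is polynomial, since $m$ never exceeds the length of the longest string it has received.
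Proposition~\ref{prop:known}(b) completes the proof.
\end{proof}

\begin{proof}[That $\MP\not\subseteq\SP^2$]
Define $E(\varphi)(a)$ as follows.
Put $n:=|a|$, $x:=a$ and $\ell:=n$.
While $|\varphi(x)|>\ell$, set $\ell:=|\varphi(x)|$ and then $x:=\cut_n(\varphi(x))$.
Return $x$.
All queries have length $n$, and the number of iterations so far is at most the length of the longest answer so far.
Hence $E\in\MP$.

Suppose that $E$ is computed by a composition of two machines, each with step-count $p$ and at most $r$ length revisions.
Run it on $a=\zero^n$ and define $\varphi$ along the way.
The $t$-th distinct query of length $n$ is answered by $y\zero^t$, where $y\in\Sigma^n$ is not among the first $t$ such queries.
Queries of other lengths are answered by $\varepsilon$.
This is possible as long as $t<2^n$.
Below, $t$ denotes the current number of distinct queries of length $n$.

Consider a run of the inner machine on an input $b$.
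Once $t\ge|b|$, each new query of length $n$ is a length revision.
So the run raises $t$ to at most $\max\{t,|b|\}+r$.

Cut the run of the outer machine after each of its length revisions.
This gives at most $r+1$ phases.
Suppose that at the start of a phase $u$ bounds both $n+t$ and the value $o$ of the outer machine.
The phase contains at most $p(u)$ calls of the inner machine, on inputs of length at most $p(u)$.
Therefore $t\le(r+1)p(u)$ throughout the phase.
The inner machine then receives only strings of length at most $(r+2)p(u)$.
So $p((r+2)p(u))$ can serve as $u$ for the next phase.
Starting from $u=n$, we find that $t$ is bounded by a polynomial in $n$.
For large $n$ the run thus ends with $t<2^n-1$.

Let $\varphi$ be $\varepsilon$ on all strings that were not asked.
Each asked string of length $n$ points to one that was first asked later, and so has a longer answer, or to one that was never asked.
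Hence the loop defining $E(\varphi)(a)$ continues until it reaches a string $x$ that was never asked, and it returns $x$.
Choose another unasked $y\in\Sigma^n$ and change $\varphi(x)$ to $y\zero^{2^n}$.
The value of $E$ becomes $y$, but the run of the composition does not change.
This is a contradiction.
\end{proof}

\section{Conclusion}

Length-monotonicity matters for strong polynomial time because it lets a machine see a longest answer early.
Theorem~\ref{thm:domains} shows that on domains closed under tagging this ability, up to a bounded number of hints, is exactly what is needed.
Without it the cost is one factor for each level of nesting in the running time, plus two.
The nesting depth, a syntactic feature of the time bound, thus also measures into how many strongly polynomial-time layers a computation may have to be split.

Two questions are not settled here.
The necessity of locators was proved only for domains closed under tagging.
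Also, we have no description of the domains with $\PT(A)=\PT|_A$, an equality that can fail by \cite{KS17}.
Such a description would turn Theorem~\ref{thm:domains} into a full criterion for $\SP(A)=\PT(A)$ on domains closed under tagging.

\end{document}
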